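\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Distribution of approximants and large partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{continued fractions, cusps, Hecke groups}
\subjclass[2020]{11K50, 11J70, 37E05}

\begin{abstract}
By a theorem of Moeckel and Nakanishi, the continued fraction approximants of almost every real number visit each cusp of a finite index subgroup of the modular group with frequency proportional to its width. We give a short proof that needs no ergodic theory, invariant measure or transfer operator. It rests on exchanging one block of large partial quotients for another, which produces any desired coset while hardly changing Lebesgue measure. The same exchange proves Fisher and Schmidt's extensions of the theorem to Nakada's $\alpha$-continued fractions and to Rosen's continued fractions.
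\end{abstract}

\maketitle

\section{Introduction}

How often is the denominator of a continued fraction approximant $p_n/q_n$ even? For almost every real number the answer is one third of the time. Sz\"usz \cite{Szusz} found the corresponding frequencies for every modulus, and Moeckel \cite{Moeckel} recognized them as statements about subgroups of the modular group.

Let $\Gamma=\mathrm{PSL}(2,\Z)$, let $H\subset \mathrm{SL}(2,\Z)$ have finite index, and let $\bar H$ be its image in $\Gamma$. The \emph{cusps} of $H$ are the orbits of $\bar H$ on $\mathbb Q\cup\{\infty\}$. The \emph{width} of a cusp $\kappa$ is $w(\kappa)=[\mathrm{Stab}_\Gamma(r):\mathrm{Stab}_{\bar H}(r)]$, for any $r\in\kappa$. Moeckel proved the following theorem under a restriction on $H$, which Nakanishi \cite{Nakanishi} removed.

\begin{Thm}[Moeckel, Nakanishi]\label{t:main}
Let $\kappa$ be a cusp of a finite index subgroup $H$ of $\mathrm{SL}(2,\Z)$. The regular continued fraction approximants of almost every real number satisfy
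\[
\lim_{N\to\infty}\frac{\#\{1\le n\le N \mid p_n/q_n\in\kappa\}}{N}=\frac{w(\kappa)}{[\Gamma:\bar H]}\,.
\]
\end{Thm}

The principal congruence subgroup of level two has three cusps of equal width, one for each possible pair of parities of $p_n$ and $q_n$. This accounts for the one third above.

The earlier proofs pass through the ergodicity or mixing of a dynamical system. Moeckel and Nakanishi use the geodesic flow. Jager and Liardet \cite{JL} treat congruence subgroups by showing that a skew product over the Gauss map is ergodic; Vandehey \cite{Vandehey} gives a general criterion for the ergodicity of such finite extensions. Fisher and Schmidt \cite{FS} realize a skew product as a first return map of the geodesic flow, and then apply the theorems of Hopf and Birkhoff. Sz\"usz, and more recently Borda \cite{Borda}, prove Gauss--Kuzmin theorems that keep track of residues.

We replace all of this by one observation. The coset of a product of continued fraction matrices depends only on the residues of the digits modulo some integer, whereas the measure of a cylinder is sensitive only to relative changes in the digits. A bounded change in a block of very large digits can therefore produce any coset at almost no cost in measure. Such a block is very likely to occur between two distant times. Hence the cusps visited at those times are nearly uncorrelated, and a second moment estimate finishes the proof.

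The proof of Theorem~\ref{t:main} is complete by the end of Section~\ref{s:regular}. It uses the formula for the length of a cylinder and the fact that elementary matrices generate $\Gamma$. Sections~\ref{s:alpha} and~\ref{s:rosen} prove the two extensions obtained in \cite{FS}, to Nakada's $\alpha$-continued fractions \cite{Nakada81} and to Rosen's continued fractions \cite{Rosen}. They do without the natural extensions and cross-sections of \cite{BKS,KSS,AS}, on which the proofs in \cite{FS} depend.

Several ingredients are borrowed. Reducing the continued fraction matrices in a finite group is the starting point of \cite{JL}, and cosets in $\mathrm{PGL}(2,\Z)$ are used in this way by Manin and Marcolli \cite{MM}. Borda \cite[\S 3]{Borda} represents every element of $\mathrm{SL}(2,\Z/m\Z)$ by a word of fixed length; Lemma~\ref{l:blocks} is a variant of this. Passing from second moments to almost everywhere convergence along a subsequence is classical, see \cite{DEL}. In the extensions, Lemma~\ref{l:growth} is a form of the inequality of Lasota and Yorke \cite{LY}, proved by Rychlik's method \cite{Rychlik}; full cylinders play a similar role in \cite{LM,NS}. Exchange arguments are common in combinatorics, but we know of no earlier use of one for this problem.

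The method yields an error term $O(N^{1-\eta})$ for the count, but with a small $\eta>0$. For congruence subgroups, Borda's law of the iterated logarithm \cite{Borda} is much sharper.

\section{Background}

\subsection{Regular continued fractions}
Matrices act by M\"obius transformations and are regarded as elements of $G=\mathrm{PGL}(2,\Z)$. For an integer $d$, and for a word $u=d_1\cdots d_n$ of length $|u|=n$, put
\[
A_d=\begin{pmatrix}0&1\\1&d\end{pmatrix},\qquad A_u=A_{d_1}\cdots A_{d_n}.
\]
When the digits $d_i$ are positive, the \emph{cylinder} $I_u$ is the set of $x\in(0,1)$ whose partial quotients begin with $u$. On it $p_n/q_n=A_u\cdot0$, and its Lebesgue measure is
\[
|I_u|=\frac1{q_n(q_n+q_{n-1})},\qquad\text{where } q_{-1}=0,\quad q_0=1,\quad q_i=d_iq_{i-1}+q_{i-2};
\]
see \cite{Khinchin}. We need two consequences.
\begin{enumerate}
\item[(a)] Multiplying one digit of $u$ by a factor between $\xi^{-1}$ and $\xi$ multiplies $|I_u|$ by a factor between $\xi^{-2}$ and $\xi^{2}$. Indeed, $1/|I_u|$ is a polynomial in the digits with nonnegative coefficients, of degree at most two in each.
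\item[(b)] $|I_{ud}|\ge |I_u|/(d+1)^2$. Indeed, appending $d$ multiplies each of $q_n$ and $q_n+q_{n-1}$ by at most $d+1$.
\end{enumerate}

\subsection{Cusps and cosets}
From now on we write $H$ for $\bar H$. Fix a cusp $\kappa$ and put $\theta=w(\kappa)/[\Gamma:H]$. Fix also a subgroup $H_0\subset H$ that is normal and of finite index in $G$, for instance the intersection of the $G$-conjugates of $H$. Implied constants may depend on $H_0$.

\begin{Lem}\label{l:count}
Let $g\in G$ and $r\in\Gamma\cdot\infty$. As $\gamma$ runs over any set of representatives of $\Gamma/H_0$, the proportion of $\gamma$ with $g\gamma\cdot r\in\kappa$ is $\theta$.
\end{Lem}

\begin{proof}
Write $g\cdot r=\gamma_0\cdot r_0$ with $\gamma_0\in\Gamma$ and $r_0\in\kappa$. Then $g\gamma\cdot r=\gamma'\cdot r_0$, where $\gamma'=g\gamma g^{-1}\gamma_0$ also runs over a set of representatives of $\Gamma/H_0$. Now $\gamma'\cdot r_0\in\kappa$ if and only if $\gamma'\in H\,\mathrm{Stab}_\Gamma(r_0)$. This set is the union of $w(\kappa)$ of the $[\Gamma:H]$ right cosets of $H$.
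\end{proof}

\section{Cosets as blocks of large digits}

Let $\tau$ be the translation $z\mapsto z+1$, and let $h$ be its order in $G/H_0$. Throughout, $D$ denotes a sufficiently large multiple of $h$.

\begin{Lem}\label{l:blocks}
There is an even integer $k\ge2$ with the following property. For each $D$ there is a set $\B_D$ of words of length $k$, all of whose digits are $D+O(1)$, such that the $A_b$ with $b\in\B_D$ represent each element of $\Gamma/H_0$ exactly once.
\end{Lem}

\begin{proof}
The matrices
\[
A_0A_d=\begin{pmatrix}1&d\\0&1\end{pmatrix},\qquad A_dA_0=\begin{pmatrix}1&0\\d&1\end{pmatrix}\qquad(d\in\Z)
\]
generate $\Gamma$ as a semigroup. So each coset of $H_0$ in $\Gamma$ is represented by a word of even length with integer digits. Choose one word for each coset, and pad these to a common length $k$ using $A_0A_0=1$. Now add $D$ to every digit. The cosets are unchanged, because $A_{d+D}=A_d\tau^D$ and $\tau^D$ lies in the normal subgroup $H_0$.
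\end{proof}

\section{Distribution of regular continued fraction approximants into cusps}\label{s:regular}

For irrational $x\in(0,1)$ put $X_n(x)=\one_\kappa(p_n/q_n)-\theta$, so that $|X_n|\le1$. Let $c=1/(2k+1)$.

\begin{Prop}\label{p:corr}
Uniformly in $n,l\ge1$, we have $\int X_nX_{n+l}\,dx=O(l^{-c})$.
\end{Prop}

\begin{proof}
The integrand is constant on the cylinder of each word of length $n+l$. Cut the last $l$ digits of such a word into $\lfloor l/k\rfloor$ consecutive blocks of length $k$ and a remainder. Call the word \emph{good} if at least one of these blocks belongs to $\B_D$.

By (b), whatever digits precede a block, it belongs to $\B_D$ with conditional probability at least $(2D)^{-2k}$. The words that are not good therefore have total measure at most
\[
\bigl(1-(2D)^{-2k}\bigr)^{\lfloor l/k\rfloor}=O(D^{2k}/l).
\]

Write a good word as $ubv$, where $b$ is the first of its blocks to lie in $\B_D$. Exchanging $b$ for another element of $\B_D$ does not move this first occurrence. The good words are thus partitioned into classes $\{ubv\mid b\in\B_D\}$. Within one class:
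\begin{enumerate}
\item[(i)] $X_n$ is constant, because $|u|\ge n$;
\item[(ii)] the values $\one_\kappa(A_uA_bA_v\cdot0)-\theta$ of $X_{n+l}$ sum to zero, by Lemma~\ref{l:count} with $g=A_u$ and $r=A_v\cdot 0$;
\item[(iii)] the measures $|I_{ubv}|$ agree up to a factor $1+O(1/D)$, by (a).
\end{enumerate}
Hence each class contributes to the integral $O(1/D)$ times its own measure. Altogether the integral is $O(1/D+D^{2k}/l)$. Take $D$ comparable to $l^{c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Translating $x$ by an integer translates its approximants, which amounts to conjugating $H$ in $\Gamma$. This preserves index and widths, so we may assume $x\in(0,1)$.

Put $S_N=X_1+\dots+X_N$. Proposition~\ref{p:corr} gives $\int S_N^2\,dx=O(N^{2-c})$. With $N_j=j^{4/c}$ we obtain
\[
\int\sum_{j\ge1}\bigl(jS_{N_j}/N_j\bigr)^2dx=\sum_{j\ge1}O(j^{-2})<\infty .
\]
So for almost every $x$ we have $S_{N_j}=O_x(N_j/j)$. Between $N_j$ and $N_{j+1}$ the sum changes by at most $N_{j+1}-N_j=O(N_j/j)$. Thus $S_N=O_x(N^{1-c/4})$, and in particular $S_N/N\to0$.
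\end{proof}

\section{$\alpha$-continued fractions}\label{s:alpha}

We treat the algorithms of Nakada and Rosen in a common notation. Let $I=[a,a+\lambda)$, where $-1<a<0<a+\lambda<1$. For nonzero $x\in I$ put $Tx=1/|x|-\lambda d$, with the integer $d\ge1$ chosen so that $Tx\in I$. The \emph{digit} of $x$ is now the pair $e=(\varepsilon,d)$, where $\varepsilon=\operatorname{sgn}x$, and
\[
x=A_e\cdot Tx,\qquad A_e=\begin{pmatrix}0&\varepsilon\\1&\lambda d\end{pmatrix}.
\]
We abbreviate $(+1,d)$ to $d$. If $u$ lists the digits of $x,Tx,\dots,T^{n-1}x$, the $n$th approximant of $x$ is $p_n/q_n=A_u\cdot0$. A general real number is first translated into $I$ by a multiple of $\lambda$.

For $0<\alpha<1$, the choice $\lambda=1$, $a=\alpha-1$ gives Nakada's $\alpha$-continued fractions. The case $\alpha=1$ is the regular continued fraction.

\begin{Thm}[Fisher, Schmidt]\label{t:alpha}
For each $\alpha\in(0,1]$, Theorem~\ref{t:main} holds with the $\alpha$-continued fraction approximants in place of the regular ones.
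\end{Thm}

The new difficulty is that not every word occurs as an expansion, so an exchange may be forbidden. We show that places where it is allowed are still frequent. Constants may now depend on $I$ as well. Besides $A_e\in G$, the following property of $G$ is used; it is clear for $\mathrm{PGL}(2,\Z)$.
\begin{enumerate}
\item[$(*)$] The orbit $G\cdot\infty$ is dense in $\R$, and the nonzero lower left entries of the matrices of $G$, taken with determinant $\pm1$, are bounded away from zero.
\end{enumerate}

Discarding countably many points, we take $I$ and all cylinders $I_u$ to be open intervals. We consider only words with nonempty cylinder. Let $J_u=A_u^{-1}I_u\subset I$, so that $I_{uv}=A_u(J_u\cap I_v)$. Call $u$ \emph{full} if $J_u=I$. If $v$ is full and $I_v\subset J_u$, then $uv$ is full. The cylinders of single digits accumulate only at $0$, and $(\pm1,d)$ is full for all large $d$.

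Let $\rho=\sup_I|x|<1$ and $\|u\|=\sup_{J_u}|A_u'|$. For $y\in J_e$ we have $|A_e'(y)|=(A_e\cdot y)^2\le\rho^2$ and $|A_e''(y)/A_e'(y)|=2|A_e\cdot y|\le2$. The chain rule gives $\|uv\|\le\|u\|\,\|v\|$, $\|u\|\le\rho^{2|u|}$, and
\begin{equation}\label{e:dist}
\bigl|(\log|A_u'|)'\bigr|\le 2/(1-\rho^2)\quad\text{on }J_u .
\end{equation}
So there is a constant $K$ such that, for every $u$ and every interval $E\subset J_u$,
\begin{equation}\label{e:meas}
K^{-1}\|u\|\,|E|\le|A_uE|\le\|u\|\,|E| .
\end{equation}
Each $b\in\B_D$ is full, and uniformly for $y\in I$,
\begin{equation}\label{e:block}
A_b\cdot y=O(1/D),\qquad |A_b'(y)|=(\lambda D)^{-2k}\bigl(1+O(1/D)\bigr).
\end{equation}

\begin{Lem}\label{l:full}
Every nonempty open interval $J\subset I$ contains the cylinder of a full word.
\end{Lem}

\begin{proof}
Choose $r=p/q$ in the closure of $J$, where $(p,q)$ is the first column of a matrix of $G$. If $r=0$, then $J$ contains the cylinder of a full digit. Otherwise $r$ lies in the closure of $J\cap I_e$ for some digit $e$. Replace $J$ by $A_e^{-1}(J\cap I_e)$ and $r$ by $A_e^{-1}\cdot r$. If the new interval contains $I_v$ with $v$ full, then $J$ contains $I_{ev}$ and $ev$ is full. The new denominator is $\pm p$, and $0<|p|\le\rho|q|$. By $(*)$, we reach $r=0$ after finitely many such steps.
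\end{proof}

\begin{Lem}\label{l:growth}
There are an integer $s\ge1$ and a constant $C$ such that, for every word $u$ and every positive multiple $t$ of $s$,
\[
\sum_{|v|=t}\|uv\|\le\tfrac12\|u\|+C|I_u| .
\]
Moreover, the sums $Z_n=\sum_{|u|=n}\|u\|$ are bounded.
\end{Lem}

\begin{proof}
Since $\|(\varepsilon,d)\|=O(d^{-2})$, each $Z_n\le Z_1^n$ is finite. Choose $s$ with $\rho^{2s}\le1/8$. Then choose a finite nonempty set $F$ of words of length $s$ such that the remaining words contribute at most $1/4$ to $Z_s$. Let $\delta_0=\min_{v\in F}|I_v|$.

If $|J_u|<\delta_0$, then $J_u$ meets at most two of the disjoint intervals $I_v$ with $v\in F$. In this case $\sum_{|v|=s}\|uv\|\le(\frac28+\frac14)\|u\|$. If $|J_u|\ge\delta_0$, then by \eqref{e:meas} the sum is at most $Z_s\|u\|\le C_0|I_u|$, where $C_0=KZ_s/\delta_0$. This proves the inequality for $t=s$ with constant $C_0$. Iterating proves it for all multiples of $s$ with $C=2C_0$.

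Taking $u$ to be the empty word bounds $Z_t$ for these multiples, and $Z_{t+i}\le Z_tZ_i$ for $0\le i<s$ bounds the rest.
\end{proof}

Say that an expansion has a \emph{slot} at position $i$ if its first $i$ digits form a word $ub$ with $u$ full and $b\in\B_D$.

\begin{Lem}\label{l:slots}
There is an integer $t>k$, independent of $D$, such that uniformly in $n,j\ge1$ the set of $x$ with no slot at any of the positions $n+t,n+2t,\dots,n+jt$ has measure $O(D^{2k}/j)$.
\end{Lem}

\begin{proof}
Let $\delta=1/(4C)$. Divide $I$ into finitely many intervals of measure at most $\delta/2$, and use Lemma~\ref{l:full} to choose in each the cylinder of a full word $v$. By appending full digits, give all these words the same length $t-k$, where $t>k$ is a multiple of $s$.

If $|J_u|\ge\delta$, then $J_u$ contains one of these $I_v$, and so $uv$ is full. By \eqref{e:meas} and \eqref{e:block}, for $b\in\B_D$ we then have $|I_{uvb}|\ge\beta|I_u|$, where $\beta$ is a fixed positive multiple of $D^{-2k}$. Thus a proportion at least $\beta$ of $I_u$ has a slot at position $|u|+t$.

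Consider the words $u$ of length $n+it$ with no slot at $n+t,\dots,n+it$. Let $\mu_i$ be the sum of their measures $|I_u|$, and $z_i$ the sum of their $\|u\|$. Those with $|J_u|<\delta$ have total measure at most $\delta z_i$. With Lemma~\ref{l:growth}, this gives
\[
\mu_i-\mu_{i+1}\ge\beta(\mu_i-\delta z_i),\qquad z_{i+1}\le\tfrac12z_i+C\mu_i .
\]
Sum both inequalities over $0\le i<j$, writing $M=\sum_{i<j}\mu_i$ and $Z=\sum_{i<j}z_i$. We get $\lambda\ge\beta(M-\delta Z)$ and $Z\le2z_0+2CM$. Hence $M\le2\lambda/\beta+4\delta z_0$. Since $z_0=Z_n$ is bounded and the $\mu_i$ decrease, $j\mu_j\le M=O(D^{2k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alpha}]
We may assume $\alpha<1$. Define $X_n$ on $I$ as before. It suffices to establish Proposition~\ref{p:corr}, since the deduction of Theorem~\ref{t:main} from it applies unchanged.

Now call a word of length $n+l$ good if it has a slot at one of the positions $n+t,n+2t,\dots$. By Lemma~\ref{l:slots}, the other words have total measure $O(D^{2k}/l)$. Write a good word as $ubv$, where $ub$ ends at the first of these slots. Since $u$ and all words of $\B_D$ are full, $ub'v$ has nonempty cylinder for every $b'\in\B_D$. Its first slot is in the same place, because $t>k$. The good words are therefore again partitioned into classes, and (i) and (ii) hold for the same reasons as before. Finally,
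\[
|I_{ubv}|=\int_{I_v}|A_u'(A_b\cdot y)|\,|A_b'(y)|\,dy=|A_u'(0)|\,(\lambda D)^{-2k}\,|I_v|\,\bigl(1+O(1/D)\bigr)
\]
by \eqref{e:dist} and \eqref{e:block}, which is (iii). So the integral is again $O(1/D+D^{2k}/l)$.
\end{proof}

\section{Rosen continued fractions}\label{s:rosen}

Fix $m\ge3$ and let $\lambda=2\cos(\pi/m)$. Rosen's continued fractions are the case $a=-\lambda/2$ of Section~\ref{s:alpha}. In this section $\Gamma$ denotes the Hecke group generated by $\tau\colon z\mapsto z+\lambda$ and $\iota\colon z\mapsto-1/z$. The cusps of a finite index subgroup are its orbits on $\Gamma\cdot\infty$, and widths are taken relative to $\Gamma$. For principal congruence subgroups, the next theorem is due to Nakada \cite{Nakada10}.

\begin{Thm}[Fisher, Schmidt]\label{t:rosen}
Let $\kappa$ be a cusp of a finite index subgroup $H$ of the Hecke group $\Gamma$. For almost every real number, the Rosen approximants lie in $\kappa$ with limiting frequency $\theta=w(\kappa)/[\Gamma:H]$.
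\end{Thm}

\begin{proof}
Let $G$ be generated by $\Gamma$ and the reflection $z\mapsto-z$. It contains every $A_e$, has $\Gamma$ as a subgroup of index two, and satisfies $G\cdot\infty=\Gamma\cdot\infty$. Property $(*)$ follows from two standard facts. The orbit $\Gamma\cdot\infty$ is dense because $\Gamma$ is a Fuchsian group of finite covolume. By Shimizu's lemma \cite{Shimizu}, in a Fuchsian group containing $z\mapsto z+\lambda$ every nonzero lower left entry has absolute value at least $1/\lambda$.

One point needs attention. The products $A_0A_d=\tau^d$ and $A_dA_0=\iota\tau^{-d}\iota$ now generate a subgroup $\Gamma'$ that may be smaller than $\Gamma$. It is normal in $G$, and $\Gamma=\Gamma'\cup\Gamma'\iota$. Choose $H_0\subset H\cap\Gamma'$ normal and of finite index in $G$. Lemma~\ref{l:count} holds as stated, and Lemma~\ref{l:blocks} holds with $\Gamma'/H_0$ in place of $\Gamma/H_0$, both with the same proofs. Lemmas~\ref{l:full}--\ref{l:slots} then apply.

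For $r\in\Gamma\cdot\infty$, let $f(r)$ be the proportion of $\gamma\in\Gamma'/H_0$ with $\gamma\cdot r\in\kappa$. The function $f$ is constant on $\Gamma'$-orbits, and Lemma~\ref{l:count} gives $f(0)+f(\infty)=2\theta$. Put $\theta_n=f(0)$ for even $n$ and $\theta_n=f(\infty)$ for odd $n$, and define $X_n=\one_\kappa(p_n/q_n)-\theta_n$.

We check (ii) for a class $\{ubv\mid b\in\B_D\}$ of words of length $n+l$. Conjugation by $A_u$ permutes $\Gamma'/H_0$, so the mean of $\one_\kappa(A_uA_bA_v\cdot0)$ over the class is $f(A_uA_v\cdot0)$. Each $A_e$ normalizes $\Gamma'$, sends $\infty$ to $0$, and sends $0$ to $\pm1/(\lambda d)\in\Gamma'\cdot\infty$. It therefore interchanges the orbits $\Gamma'\cdot0$ and $\Gamma'\cdot\infty$, which may coincide. Since $|u|+|v|=n+l-k$ and $k$ is even, the mean equals $\theta_{n+l}$, as required.

The rest of the proof of Theorem~\ref{t:alpha} applies unchanged, and gives $\sum_{n\le N}X_n=O_x(N^{1-c/4})$ almost everywhere. As $\sum_{n\le N}\theta_n=\theta N+O(1)$, the theorem follows.
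\end{proof}

\section{Further remarks}

The alternating centering in Section~\ref{s:rosen} cannot be dropped. For even $m$ the group $\Gamma'$ has index two and two cusps, and the approximants alternate between them.

The proof of Theorem~\ref{t:rosen} did not use the symmetry of the interval $I$. It applies equally to the $\alpha$-Rosen fractions of Dajani, Kraaikamp and Steiner \cite{DKS}, for which $I=[(\alpha-1)\lambda,\alpha\lambda)$, whenever $1/2\le\alpha<1/\lambda$.

\begin{thebibliography}{99}

\bibitem{AS} P.~Arnoux and T.~A.~Schmidt, \emph{Cross sections for geodesic flows and $\alpha$-continued fractions}, Nonlinearity \textbf{26} (2013), 711--726.

\bibitem{Borda} B.~Borda, \emph{Equidistribution of continued fraction convergents in $\mathrm{SL}(2,\Z_m)$ with an application to local discrepancy}, arXiv:2303.08504.

\bibitem{BKS} R.~M.~Burton, C.~Kraaikamp and T.~A.~Schmidt, \emph{Natural extensions for the Rosen fractions}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1277--1298.

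\bibitem{DKS} K.~Dajani, C.~Kraaikamp and W.~Steiner, \emph{Metrical theory for $\alpha$-Rosen fractions}, J. Eur. Math. Soc. \textbf{11} (2009), 1259--1283.

\bibitem{DEL} H.~Davenport, P.~Erd\H{o}s and W.~J.~LeVeque, \emph{On Weyl's criterion for uniform distribution}, Michigan Math. J. \textbf{10} (1963), 311--314.

\bibitem{FS} A.~M.~Fisher and T.~A.~Schmidt, \emph{Distribution of approximants and geodesic flows}, arXiv:1208.0131.

\bibitem{JL} H.~Jager and P.~Liardet, \emph{Distributions arithm\'etiques des d\'enominateurs de convergents de fractions continues}, Indag. Math. \textbf{50} (1988), 181--197.

\bibitem{Khinchin} A.~Ya.~Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{KSS} C.~Kraaikamp, T.~A.~Schmidt and W.~Steiner, \emph{Natural extensions and entropy of $\alpha$-continued fractions}, Nonlinearity \textbf{25} (2012), 2207--2243.

\bibitem{LY} A.~Lasota and J.~A.~Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

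\bibitem{LM} L.~Luzzi and S.~Marmi, \emph{On the entropy of Japanese continued fractions}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 673--711.

\bibitem{MM} Yu.~I.~Manin and M.~Marcolli, \emph{Continued fractions, modular symbols, and noncommutative geometry}, Selecta Math. (N.S.) \textbf{8} (2002), 475--521.

\bibitem{Moeckel} R.~Moeckel, \emph{Geodesics on modular surfaces and continued fractions}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 69--83.

\bibitem{Nakada81} H.~Nakada, \emph{Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. \textbf{4} (1981), 399--426.

\bibitem{Nakada10} H.~Nakada, \emph{On the Lenstra constant associated to the Rosen continued fractions}, J. Eur. Math. Soc. \textbf{12} (2010), 55--70.

\bibitem{NS} H.~Nakada and W.~Steiner, \emph{On the ergodic theory of Tanaka--Ito type $\alpha$-continued fractions}, arXiv:2003.05180.

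\bibitem{Nakanishi} T.~Nakanishi, \emph{A remark on R.~Moeckel's paper ``Geodesics on modular surfaces and continued fractions''}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 511--514.

\bibitem{Rosen} D.~Rosen, \emph{A class of continued fractions associated with certain properly discontinuous groups}, Duke Math. J. \textbf{21} (1954), 549--563.

\bibitem{Rychlik} M.~Rychlik, \emph{Bounded variation and invariant measures}, Studia Math. \textbf{76} (1983), 69--80.

\bibitem{Shimizu} H.~Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. (2) \textbf{77} (1963), 33--71.

\bibitem{Szusz} P.~Sz\"usz, \emph{Verallgemeinerung und Anwendungen eines Kusminschen Satzes}, Acta Arith. \textbf{7} (1962), 149--160.

\bibitem{Vandehey} J.~Vandehey, \emph{Non-trivial matrix actions preserve normality for continued fractions}, arXiv:1504.05121.

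\end{thebibliography}

\end{document}
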